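\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{obs}[theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Marcinkiewicz's theorem for the Perron integral in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in every dimension a measurable function with one continuous major and one continuous minor function is Perron integrable, and that the Henstock--Kurzweil integral arises from the Lebesgue integral by totalization. If strong derivates are replaced by ordinary ones, the first statement is false in all dimensions $d\ge3$.

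\bigskip\noindent
{\it Key words and phrases.} Perron integral, Henstock--Kurzweil integral, major function, Marcinkiewicz theorem, Harnack extension, totalization.
\end{abstract}

\section{Introduction}

Perron's method integrates a function by enclosing its primitive between major and minor functions that are arbitrarily close together. On the real line Marcinkiewicz discovered that closeness need not be required: a measurable function is Perron integrable as soon as it has \emph{one} continuous major and \emph{one} continuous minor function (see Saks \cite[Chapter VIII, \S3]{Saks}; the result was also found by Tolstov \cite{To} and by Denjoy). Behind this lies the theorem of Hake, Alexandroff and Looman, which identifies the Perron integral with Denjoy's transfinite totalization. Marcinkiewicz's theorem is sensitive to the kind of derivate used. It fails for dyadic derivates (Skvortsov \cite{Sk}) and for symmetric ones (Skvortsov and Thomson \cite{ST}).

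In $\R^d$ the Perron integral and its Riemann-type form, the Henstock--Kurzweil integral, have an extensive theory (see \cite{Os} and \cite{LeeBook}). Bongiorno, Di Piazza and Skvortsov showed that one may restrict the definition to continuous major and minor functions, for strong derivates in \cite{BDS1} and for ordinary derivates in \cite{BDS2}. Buczolich \cite{Bu}, answering a question of Kart\'ak \cite{Ka}, proved that an integrable function is Lebesgue integrable on some subinterval. Characterizations through Lebesgue integrable functions and through variational measures are given in \cite{LCL} and \cite{Lee03}. Totalizations in several variables go back to Looman \cite{Lo}.

To our knowledge it has remained open whether Marcinkiewicz's theorem holds for $d\ge2$, and no totalization has been shown to give exactly the Henstock--Kurzweil integral. The proofs on the line sum over the intervals contiguous to a closed set, and a closed subset of $\R^d$ has no such distinguished family of intervals. We settle both questions for every $d$. We keep the Baire category scheme of \cite{Saks}, but work with \emph{all} intervals that touch the closed set without containing any of its points in their interior. The part of a grid that avoids the set can be covered by $2d$ nonoverlapping families of such intervals.

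In \S\ref{s:harnack} this leads to an extension theorem. In \S\ref{s:small} we characterize integrability by the smallness of Riemann sums over thin intervals, a counterpart of a theorem of Schurle \cite{Sc} on the line. \S\ref{s:total} describes the totalization. In \S\ref{s:major} we prove Marcinkiewicz's theorem, both for superadditive major functions (Theorem \ref{t:marc}) and for the additive ones of the classical definition (Theorem \ref{t:additive}). In \S\ref{s:ordinary} we show that for ordinary derivates it fails when $d\ge3$ (Theorem \ref{t:counter}).

\section{Some notation}

We fix $d\in\N$ and a product $X\subset\R^d$ of compact nondegenerate intervals. An \emph{interval} is such a product $I=I_1\times\dots\times I_d$ contained in $X$. Lebesgue measure is written $\lambda$ or $|\cdot|$. Distances are taken in the maximum norm, and $\inte I$ is the interior in $\R^d$. A \emph{hyperplane} is a set $\{x:x_i=c\}$.

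A \emph{packing} is a finite, possibly empty, family of intervals with disjoint interiors. A \emph{partition} of $I$ is a packing with union $I$. A \emph{grid} on $I$ is a partition obtained by cutting $I$ along finitely many hyperplanes; its members are its \emph{cells}. The grids on $I$ are directed by refinement.

A real function $F$ of intervals is \emph{additive} if $F(I)=\sum_{J\in\cA}F(J)$ for every partition $\cA$ of every $I$, and \emph{superadditive} if the same holds with $\ge$. As in \cite{Saks}, $F$ is \emph{continuous} if $F(I)\to0$ as $|I|\to0$. The nonnegative continuous additive functions are precisely those given by finite Borel measures that vanish on all hyperplanes.

A \emph{gauge} is a function $\delta$ with values in $(0,\infty)$. A \emph{tagged} packing $\cP$ consists of pairs $(J,x)$ with $x\in J$, the intervals $J$ forming a packing. It is \emph{$\delta$-fine} if $\diam J<\delta(x)$ for each pair. Every interval has a $\delta$-fine tagged partition (Cousin's lemma). For a real function $f$ we put $S(\cP)=\sum f(x)|J|$. We call $f$ \emph{integrable} on $I$, with integral $\int_If$, if for each $\eps>0$ there is a gauge $\delta$ such that $|S(\cP)-\int_If|\le\eps$ for all $\delta$-fine tagged partitions $\cP$ of $I$. This is the Henstock--Kurzweil integral.

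\begin{obs}\label{o:facts}
We use the following standard facts (see \cite{LeeBook}).
\begin{enumerate}
\item[(a)] The integral is linear and extends the Lebesgue integral. Integrable functions are measurable.
\item[(b)] If $f$ is integrable on each member of a partition of $I$, it is integrable on $I$. If $f$ is integrable on $I$, it is integrable on each $J\subset I$, and $J\mapsto\int_Jf$ is additive and continuous.
\item[(c)] (Saks--Henstock) Let $F$ be additive on the subintervals of $I$. Then $f$ is integrable on $I$ with indefinite integral $F$ if and only if for each $\eps>0$ there is a gauge $\delta$ such that $\sum_{(J,x)\in\cP}\bigl|f(x)|J|-F(J)\bigr|\le\eps$ for all $\delta$-fine tagged packings $\cP$ in $I$.
\end{enumerate}
\end{obs}

\begin{obs}\label{o:vertex}
Let $F$ be additive on the subintervals of $J$, let $p\in J$ and let $I\subset J$ be an interval. Write $[p,v]$ for the box with opposite vertices $p$ and $v$, and give $F$ the value $0$ on degenerate boxes. By inclusion and exclusion,
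\[
|F(I)|\le\sum_v|F([p,v])|,
\]
where $v$ runs through the $2^d$ vertices of $I$.
\end{obs}

\section{The Harnack extension}\label{s:harnack}

\textbf{\emph{In this section $Y$ is an interval, $K\subset Y$ is compact, and $f:Y\to\R$ is integrable on every interval $I\subset Y\setminus K$, with integral $F(I)$.}}

\begin{definition}\label{d:harnack}
A \emph{gap} is an interval $J\subset Y$ that meets $K$ and satisfies $K\cap\inte J=\emptyset$. For a gap $J$ and a packing $\cA$ of gaps let
\[
O(J)=\sup\{|F(I)|:I\subset J\setminus K\},\qquad O(\cA)=\sum_{J\in\cA}O(J).
\]
For an interval $Z\subset Y$ let $W(Z)$ be the supremum of $O(\cA)$ over all packings of gaps contained in $Z$. For $r>0$ let $W_r$ be the supremum over all packings of gaps of diameter at most $r$. These numbers lie in $[0,\infty]$.

We say that the \emph{Harnack condition} holds for $K$ in $Y$ if $f$ is Lebesgue integrable on $K$ and $\lim_{r\downarrow0}W_r=0$.
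\end{definition}

For $d=1$ the last requirement says that the improper integrals over the contiguous intervals exist and that their oscillations are summable. In general, the sum over the contiguous intervals will be replaced by a limit of the numbers
\[
F_\cG=\sum\{F(C):C\in\cG,\ C\cap K=\emptyset\},
\]
where $\cG$ is a grid on a subinterval of $Y$.

\begin{lemma}\label{l:grid}
If $I\subset Y$ meets $K$ and $\cG$ is a grid on $I$, then $|F_\cG|\le2d\,W(I)$.
\end{lemma}

\begin{proof}
Call a cell occupied if it meets $K$. We use induction on the number of occupied cells.

Suppose $C$ is the only one, so that $K\cap I\subset C$. The other cells can be grouped into at most $2d$ intervals
\[
T=C_1\times\dots\times C_{i-1}\times B\times I_{i+1}\times\dots\times I_d,
\]
where $B$ is the closure of a component of $I_i\setminus C_i$. Each $T$ is disjoint from $K$, and $F_\cG=\sum_TF(T)$. If $B$ lies to the right of $C_i$, let $t=\max\{x_i:x\in K\cap I\}$. Then $\{x\in I:x_i\ge t\}$ is a gap containing $T$, so $|F(T)|\le W(I)$. If $B$ lies to the left, use the minimum.

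If there are at least two occupied cells, one of the hyperplanes of $\cG$ cuts $I$ into intervals $I'$ and $I''$ that both contain an occupied cell. Apply the induction hypothesis to them and note that $W(I')+W(I'')\le W(I)$.
\end{proof}

\begin{theorem}\label{t:harnack}
Suppose the Harnack condition holds for $K$ in $Y$. Then $f$ is integrable on $Y$, and for every interval $I\subset Y$
\begin{equation}\label{e:harnack}
\int_If=\int_{I\cap K}f\,d\lambda+\lim_\cG F_\cG,
\end{equation}
where $\cG$ runs through the grids on $I$. If $I$ meets $K$, the limit is at most $2d\,W(I)$ in absolute value.
\end{theorem}

\begin{proof}
Let $\cG$ be a grid on $I$ whose cells have diameter at most $r$, and let $\cG'$ refine $\cG$. A cell of $\cG$ that is disjoint from $K$ contributes equally to $F_\cG$ and $F_{\cG'}$. Lemma \ref{l:grid}, applied to the other cells, gives
\[
|F_{\cG'}-F_\cG|\le2d\sum_{C\in\cG}W(C)\le2d\,W_r.
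\]
Hence $\Phi(I)=\lim_\cG F_\cG$ exists. The function $\Phi$ is additive, because the grids refining a given partition are cofinal. It equals $F$ on intervals disjoint from $K$, and $|\Phi(I)|\le2d\,W(I)$ if $I$ meets $K$.

By \ref{o:facts}(a) it remains to prove that $\Phi$ is the indefinite integral of $g=f\1_{Y\setminus K}$. Let $\eps>0$ and choose $r$ with $2d\,W_r\le\eps$. Take intervals $Y_1,Y_2,\ldots\subset Y\setminus K$ whose interiors relative to $Y$ cover $Y\setminus K$. On $Y_k$ take a gauge $\delta_k$ as in \ref{o:facts}(c) for $2^{-k}\eps$. For $x\in Y\setminus K$ select $k$ such that $Y_k$ is a neighbourhood of $x$ in $Y$, and choose $\delta(x)\le\delta_k(x)$ so small that all points of $Y$ within distance $\delta(x)$ of $x$ lie in $Y_k$. On $K$ put $\delta=r$. For a $\delta$-fine tagged packing $\cP$ in $Y$ we obtain
\[
\sum_{(J,x)\in\cP}\bigl|g(x)|J|-\Phi(J)\bigr|\le\sum_k2^{-k}\eps+2d\,W_r\le2\eps.
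\]
Now apply \ref{o:facts}(c).
\end{proof}

\section{Functions with small sums}\label{s:small}

\textbf{\emph{In this section and the next two, $f$ is a function $X\to\R$.}}

\begin{definition}
An \emph{$\eps$-control} for $f$ is a pair $(\delta,r)$ of a gauge on $X$ and a positive number such that $|S(\cP)|\le\eps$ whenever $\cP$ is a $\delta$-fine tagged partition of an interval of volume less than $r$. We say that $f$ \emph{has small sums} if it has an $\eps$-control for every $\eps>0$.

For a gauge $\delta$ and $n\in\N$ we put
\[
D(\delta,n)=\{x\in X:\delta(x)>1/n,\ |f(x)|\le n\}.
\]
These sets increase to $X$. Their closures are written $\overline D(\delta,n)$.
\end{definition}

\begin{obs}\label{o:control}
\begin{enumerate}
\item[(a)] An $\eps$-control remains one if its gauge is decreased.
\item[(b)] A function that is integrable on $X$ has small sums, by \ref{o:facts}(b),(c).
\item[(c)] Let $(\delta,r)$ be an $\eps$-control and $\cA$ a packing in an interval $Z$ with $|Z|<r$. For $J\in\cA$ let $\cP_J$ and $\cP_J'$ be $\delta$-fine tagged partitions of $J$. Then
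\[
\sum_{J\in\cA}|S(\cP_J)-S(\cP_J')|\le2\eps.
\]
Indeed, by interchanging $\cP_J$ and $\cP'_J$ where necessary we may assume that all differences are nonnegative. Adding one and the same tagged packing to $\bigcup_J\cP_J$ and to $\bigcup_J\cP_J'$ then produces two $\delta$-fine tagged partitions of $Z$.
\end{enumerate}
\end{obs}

A gap may meet $\overline D(\delta,n)$ without meeting $D(\delta,n)$, and enlarging the members of a packing makes them overlap. In the next proof we translate them instead.

\begin{lemma}\label{l:shift}
Let $f$ have small sums, let $(\delta,r)$ be an $\eps$-control and let $n\in\N$. Let $\cA$ be a packing in an interval $Z$ with $|Z|<r$. Suppose that each $J\in\cA$ meets $\overline D(\delta,n)$, that $\diam J\le1/n$, and that $f$ is integrable on all intervals contained in $\inte J$. If $I_J\subset J$ are intervals on which $f$ is integrable, then
\[
\sum_{J\in\cA}\Bigl|\int_{I_J}f\Bigr|\le4^d(2\eps+n|Z|).
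\]
\end{lemma}

\begin{proof}
By \ref{o:facts}(b) we may assume $I_J\subset\inte J$. Choose $p_J\in J\cap\overline D(\delta,n)$ and $s_J\in\{-1,1\}^d$ such that $p_J+\tau s_J\in\inte J$ for all small $\tau>0$. We apply \ref{o:vertex} to $I_J$ and the point $p_J+\tau s_J$, and we sort the intervals $J$ by the value of $s_J$. There are $2^d$ vertices and $2^d$ such values. So we may assume that all $s_J$ equal one vector $s$, choose one vertex $v_J$ of each $I_J$, and need only prove
\begin{equation}\label{e:shift}
\limsup_{\tau\downarrow0}\sum_J\Bigl|\int_{T_J}f\Bigr|\le2\eps+n|Z|,\qquad\text{where }T_J=[p_J+\tau s,v_J].
\end{equation}
For small $\tau$ the box $T_J$ is nondegenerate and lies in $\inte J$.

Let $T_J'$ be the smallest interval containing $v_J$ and $X\cap(p_J+[-\tau,\tau]^d)$. For small $\tau$ the points $p_J$, $p_J+2\tau s$ and $v_J+\tau s$ lie in $J$, so
\[
T_J\subset T_J'\subset J-\tau s.
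\]
Thus the $T_J'$ form a packing in $X\cap(Z-\tau s)$, an interval of volume at most $|Z|$. Each $T_J'$ contains a point $x_J$ of $D(\delta,n)$, and the single pair $(T_J',x_J)$ is a $\delta$-fine tagged partition of $T_J'$.

Let $\eta>0$ and take an $\eta$-control $(\delta',r')$ with $\delta'\le\delta$. The interval $T_J'$ can be partitioned into $T_J$ and at most $2d$ intervals having a side of length at most $2\tau$. For small $\tau$ the latter have volume less than $r'$. Therefore $T_J'$ has a $\delta'$-fine tagged partition $\cP_J$ with $|S(\cP_J)-\int_{T_J}f|\le(2d+1)\eta$. By \ref{o:control}(c),
\[
\sum_J|S(\cP_J)|\le2\eps+\sum_J|f(x_J)|\,|T_J'|\le2\eps+n|Z|.
\]
Since $\cA$ is finite and $\eta$ is arbitrary, \eqref{e:shift} follows.
\end{proof}

The following lemma is of the same nature as Buczolich's theorem \cite{Bu}.

\begin{lemma}\label{l:lebesgue}
Let $f$ be measurable, $(\delta,r)$ a $1$-control, $n\in\N$, and $Y$ an interval with $|Y|<r$. Then $f$ is Lebesgue integrable on $Y\cap\overline D(\delta,n)$.
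\end{lemma}

\begin{proof}
Let $A_1,\dots,A_k$ be disjoint compact subsets of $\overline D(\delta,n)\cap\inte Y$, and let $0\le c_j\le|f|$ on $A_j$. By Vitali's covering theorem, for each $j$ there are finitely many disjoint cubes $Q\subset Y$ of total volume at least $|A_j|/2$, with centres $x_Q\in A_j$ and $\diam Q<\min\{\delta(x_Q),1/n\}$. We take them so small that cubes belonging to different $j$ are disjoint as well. Each $Q$ contains a point $x_Q'$ of $D(\delta,n)$. Comparing the tags $x_Q$ and $x_Q'$ by \ref{o:control}(c), we find
\[
\tfrac12\sum_jc_j|A_j|\le\sum_Q|f(x_Q)|\,|Q|\le2+n|Y|.
\]
The assertion follows from the measurability of $f$ and the inner regularity of $\lambda$.
\end{proof}

\begin{theorem}\label{t:portion}
Let $f$ be measurable and have small sums. Let $E\subset X$ be nonempty and closed, and let $f$ be integrable on all intervals disjoint from $E$. Then some point of $E$ has a neighbourhood $Y$ in $X$, $Y$ an interval, such that the Harnack condition holds for $E\cap Y$ in $Y$.
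\end{theorem}

\begin{proof}
Take a $1$-control $(\delta_1,r_1)$. By Baire's theorem there are $n_1\in\N$ and an interval $Y$, a neighbourhood in $X$ of a point of $E$, with
\[
|Y|<r_1,\qquad\diam Y\le1/n_1,\qquad K:=E\cap Y\subset\overline D(\delta_1,n_1).
\]
By Lemma \ref{l:lebesgue}, $f$ is Lebesgue integrable on $K$. By Lemma \ref{l:shift}, $W(Y)<\infty$.

Suppose $W_r$ does not tend to $0$. Then there are $c>0$ and packings $\cA_k$ of gaps of diameter at most $1/k$ with $O(\cA_k)>c$. For $J\in\cA_k$ choose $p_J\in J\cap K$, and let $\nu_k$ be the sum of the point masses $O(J)$ at the points $p_J$. The total masses lie between $c$ and $W(Y)$, so a subsequence of $(\nu_k)$ converges weakly to a measure $\nu$ on $K$ with $\nu(K)\ge c$. We estimate three parts of $O(\cA_k)$.

(I) Choose a packing $\cB$ of gaps with $O(\cB)>W(Y)-c/8$. Let $H_1,\dots,H_h$ be the hyperplanes that contain a face of a member of $\cB$. A gap that meets no $H_i$ is disjoint from all members of $\cB$; otherwise it would lie in the interior of one of them and could not meet $K$. Such gaps may be added to $\cB$. Hence the members of $\cA_k$ that meet no $H_i$ contribute less than $c/8$.

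(II) Choose $\eps>0$ with $2\cdot4^dh\eps<c/8$ and an $\eps$-control $(\delta,r)$. Fix $n$ such that $C=K\cap\overline D(\delta,n)$ satisfies $\nu(C)>c/2$. The members of $\cA_k$ that meet $H_i$ lie in the interval $\{x\in Y:\dist(x,H_i)\le1/k\}$, whose volume tends to $0$. By Lemma \ref{l:shift}, for large $k$ the members that meet both $C$ and some $H_i$ contribute less than $c/8$.

(III) Among the packings of gaps disjoint from $C$ choose one, $\cB'$, for which $O(\cB')$ differs from the supremum by less than $c/8$. Take $\gamma>0$ such that all its members have distance more than $2\gamma$ from $C$, and put $U=\{x\in K:\dist(x,C)<\gamma\}$. For $k>1/\gamma$, each $J\in\cA_k$ with $p_J\in U$ is disjoint from the members of $\cB'$. Hence those $J\in\cA_k$ for which $p_J\in U$ and $J\cap C=\emptyset$ contribute less than $c/8$.

Every $J\in\cA_k$ with $p_J\in U$ falls under one of the three cases. So $\nu_k(U)<3c/8$ for large $k$. As $U$ is open in $K$, we get $\nu(C)\le\nu(U)\le3c/8$, a contradiction.
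\end{proof}

\begin{theorem}\label{t:small}
$f$ is integrable on $X$ if and only if it is measurable and has small sums.
\end{theorem}

\begin{proof}
Necessity is contained in \ref{o:facts}(a) and \ref{o:control}(b). For sufficiency, let $E$ be the closed set of points that have no neighbourhood in $X$ which is an interval on which $f$ is integrable. By compactness and \ref{o:facts}(b), $f$ is integrable on every interval disjoint from $E$. If $E$ were nonempty, Theorems \ref{t:portion} and \ref{t:harnack} would provide such a neighbourhood for one of its points.
\end{proof}

\section{Totalization}\label{s:total}

\begin{obs}\label{o:total}
For countable ordinals $\alpha$ we define decreasing closed sets $E_\alpha\subset X$ and functions $F_\alpha$ on the intervals disjoint from $E_\alpha$. Only Lebesgue integrals, suprema and limits are involved.

Put $E_0=X$. Given $E_\alpha$ and $F_\alpha$, call an interval $Y$ \emph{admissible} if the Harnack condition, formed with $F=F_\alpha$, holds for $E_\alpha\cap Y$ in $Y$. (Intervals disjoint from $E_\alpha$ are admissible.) Let $E_{\alpha+1}$ consist of the points with no admissible neighbourhood in $X$, and for $I$ disjoint from $E_{\alpha+1}$ put
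\begin{equation}\label{e:total}
F_{\alpha+1}(I)=\int_{I\cap E_\alpha}f\,d\lambda+\lim_\cG\sum\{F_\alpha(C):C\in\cG,\ C\cap E_\alpha=\emptyset\},
\end{equation}
where $\cG$ runs through the grids on $I$. For a limit ordinal $\beta$ let $E_\beta=\bigcap_{\alpha<\beta}E_\alpha$. An interval $I$ disjoint from $E_\beta$ is disjoint from some $E_\alpha$ with $\alpha<\beta$, and we put $F_\beta(I)=F_\alpha(I)$.
\end{obs}

\begin{theorem}\label{t:total}
The recursion \ref{o:total} is well defined for every $f$, and $F_\alpha(I)=\int_If$ for all $I$ disjoint from $E_\alpha$. The function $f$ is integrable on $X$ if and only if $E_\alpha=\emptyset$ for some countable $\alpha$.
\end{theorem}

\begin{proof}
The first statement is proved by induction, the limit step being immediate. An interval disjoint from $E_{\alpha+1}$ has a partition each member of which lies in an admissible interval. Apply Theorem \ref{t:harnack} to these members and add the identities \eqref{e:harnack}. This shows that $f$ is integrable on the interval and that the right side of \eqref{e:total} exists and equals the integral.

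In particular $f$ is integrable on $X$ if some $E_\alpha$ is empty. Conversely, let $f$ be integrable on $X$. By Theorems \ref{t:small} and \ref{t:portion}, $E_{\alpha+1}\ne E_\alpha$ whenever $E_\alpha\neq\emptyset$. A strictly decreasing transfinite sequence of closed subsets of $X$ is countable.
\end{proof}

\section{Major and minor functions}\label{s:major}

\begin{definition}\label{d:major}
A superadditive function $M$ is a \emph{major function} of $f$ if for all $x\in X$ and $\eps>0$
\begin{equation}\label{e:major}
M(I)\ge(f(x)-\eps)|I|
\end{equation}
for every interval $I\ni x$ of sufficiently small diameter. In other words, the strong lower derivate of $M$ is everywhere at least $f$. We call $m$ a \emph{minor function} of $f$ if $-m$ is a major function of $-f$.
\end{definition}

\begin{obs}\label{o:between}
Let $M$ be a major and $m$ a minor function of $f$. Summing \eqref{e:major}, we find for each $\eps>0$ a gauge $\delta$ such that
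\[
m(I)-\eps|I|\le S(\cP)\le M(I)+\eps|I|
\]
for every $\delta$-fine tagged partition $\cP$ of every interval $I$. Hence $m\le M$, and $m(I)\le\int_If\le M(I)$ whenever the integral exists.

One calls $f$ \emph{Perron integrable} if $M(X)-m(X)$ can be made arbitrarily small. This is equivalent to integrability: for the converse direction take the supremum and the infimum of the $\delta$-fine Riemann sums over $I$. The classical definition \cite[Chapter VI]{Saks} demands in addition that $M$ and $m$ be additive.
\end{obs}

\begin{theorem}\label{t:marc}
If $f$ is measurable and has a continuous major and a continuous minor function, then $f$ is integrable on $X$, and hence Perron integrable.
\end{theorem}

\begin{proof}
By \ref{o:between} and continuity, $f$ has small sums. Apply Theorem \ref{t:small}.
\end{proof}

The theorem also holds with the classical definition used in both hypothesis and conclusion.

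\begin{theorem}\label{t:additive}
Let $f$ be measurable, with a major function $M$ and a minor function $m$ that are continuous and additive. Then for every $\eps>0$ there are a major function $M'$ and a minor function $m'$, both continuous and additive, with $M'(X)-m'(X)<\eps$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:marc}, $f$ has an indefinite integral $F$, and $m\le F\le M$. For $n\in\N$ regard $\mu_n=n\lambda+M-m$ as a measure; it vanishes on hyperplanes. Let $X_n$ be the set of $x$ such that $M(I)\ge-n|I|$ and $m(I)\le n|I|$ for all $I\ni x$ with $\diam I\le1/n$. These sets increase to $X$. We have
\begin{equation}\label{e:mu}
|F(I)|\le\mu_n(I)\qquad\text{if }\diam I<1/n\text{ and }I\cap\overline{X_n}\ne\emptyset.
\end{equation}
This is clear if $I$ meets $X_n$, and follows in general by enlarging $I$ slightly and using continuity.

By Theorem \ref{t:small} and Lemma \ref{l:lebesgue}, $X$ is the union of a sequence of nonempty compact sets $K_j$ such that $f$ is Lebesgue integrable on $K_j$ and each $K_j$ lies in some $\overline{X_n}$. Fix such a pair $K=K_j$ and $n$, and apply \S\ref{s:harnack} with $Y=X$. For a gap $J$ with $\diam J<1/n$, use \ref{o:vertex} with $p\in J\cap K$. Together with \eqref{e:mu} it gives
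\[
O(J)\le2^d\mu_n(J)=2^d\mu_n(J\setminus K).
\]
For $r<1/n$ it follows that $W_r\le2^d\mu_n(\{x:0<\dist(x,K)\le r\})$, which tends to $0$. So Theorem \ref{t:harnack} applies and yields, with $c=2^{d+1}d$,
\begin{equation}\label{e:local}
\Bigl|F(I)-\int_{I\cap K}f\,d\lambda\Bigr|\le c\,\mu_n(I\setminus K)\qquad\text{if }\diam I<1/n\text{ and }I\cap K\ne\emptyset.
\end{equation}

Choose an open $U\supset K$ and, by the Vitali--Carath\'eodory theorem, a lower semicontinuous $u\ge f\1_K$ such that the measure
\[
\beta_j=c\,\1_{U\setminus K}\,\mu_n+(u-f\1_K)\lambda
\]
has total mass less than $2^{-j-1}\eps$. If $x\in K$ and $I\ni x$ has small enough diameter, then $F(I)+\beta_j(I)\ge\int_Iu\,d\lambda$ by \eqref{e:local}. As $u$ is lower semicontinuous and $u(x)\ge f(x)$, the function $F+\beta_j$ satisfies the condition of Definition \ref{d:major} at all points of $K_j$.

The measure $\sum_j\beta_j$ vanishes on hyperplanes and has mass less than $\eps/2$. Hence $M'=F+\sum_j\beta_j$ is a continuous additive major function with $M'(X)<F(X)+\eps/2$. The same argument for $-f$ gives $m'$.
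\end{proof}

Measurability cannot be omitted, as any bounded nonmeasurable function shows. Nor can volume be replaced by diameter in the definition of continuity.

\begin{example}
Let $d\ge2$ and $X=[0,1]^d$. For $t>0$ let $g(t)$ be the derivative of $\sin(1/t)$ and let $G_\pm(t)=\sin(1/t)\pm2$. Put $g(0)=G_\pm(0)=0$. The additive functions
\[
[a,b]\times I_2\times\dots\times I_d\ \mapsto\ (G_\pm(b)-G_\pm(a))\,|I_2|\cdots|I_d|
\]
are a major and a minor function of $f(x)=g(x_1)$, and they tend to $0$ with the diameter. But $f$ is not integrable, since its integral over $[t,1]\times[0,1]^{d-1}$ has no limit as $t\downarrow0$.
\end{example}

\section{Comparison with ordinary derivates}\label{s:ordinary}

\textbf{\emph{In this section $d\ge3$ and $X=[0,1]^d$. Points are written $(x,y,z)$ with $z\in[0,1]^{d-2}$.}}

\begin{definition}
Let $0<\rho<1$. A box is \emph{$\rho$-regular} if each of its sides has length at least $\rho$ times its diameter. We define \emph{$\rho$-major} and \emph{$\rho$-minor} functions as in Definition \ref{d:major}, requiring \eqref{e:major} only for $\rho$-regular $I$. An \emph{ordinary} major (minor) function is one that is $\rho$-major ($\rho$-minor) for every $\rho$.
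\end{definition}

The Perron integral defined by ordinary derivates is studied in \cite{BDS2}, where it is identified with Mawhin's integral \cite{Ma}.

\begin{theorem}\label{t:counter}
There is a Borel function $f:X\to\R$ with the following properties.
\begin{enumerate}
\item[(a)] $f$ has an ordinary major and an ordinary minor function, both continuous and additive.
\item[(b)] If $0<\rho<1$, $M$ is any $\rho$-major and $m$ any $\rho$-minor function of $f$, then $M(X)-m(X)\ge1/\pi$.
\end{enumerate}
\end{theorem}

Thus $f$ is not Perron integrable with respect to ordinary derivates, nor with respect to any fixed regularity. Most of the construction takes place in the plane. We build blocks whose increments are dominated by a measure, and nest them so that many blocks use the same piece of that measure. Oscillation in the third variable then makes each block negligible for large regular intervals.

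For a function $\Psi$ on $\R^2$ and $J=[x_0,x_1]\times[y_0,y_1]$ we write
\[
\Delta\Psi(J)=\Psi(x_1,y_1)-\Psi(x_1,y_0)-\Psi(x_0,y_1)+\Psi(x_0,y_0).
\]
For a function of one variable, $\Delta$ denotes the usual increment.

\begin{obs}\label{o:block}\textbf{(A block)}
Let $N\ge2$ be an integer. Put
\[
q=\frac1{10N},\qquad\tau=\frac q{2N},\qquad s=2q^{-N},\qquad t_k=q\Bigl(1+\frac kN\Bigr)\quad(0\le k\le N),
\]
and let $R\ge2s$. The \emph{block} with parameters $N,R$ consists of the rectangles
\begin{align*}
P_k&=[q^{-k},q^{-k}+\tau]\times[t_k,t_k+\tau]\quad(1\le k\le N),& V&=[-2,-\tfrac12]\times[q,3R],\\
A&=[-q,0]\times[-q,0],& B&=[-q,0]\times[3q,4q],\\
Q'&=[-\tfrac12,s-1]\times[q,q+s],& Q''&=[-1,-\tfrac12]\times[q,q+s],
\end{align*}
the square $Q=Q'\cup Q''$, and a function $\Psi(x,y)=u(x)v(y)$. Here $u,v:\R\to[0,1]$ are $C^1$ functions such that
\begin{itemize}
\item $u(-1)=1$, and $u=0$ outside $(-2,-\frac12)$;
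\item $v=0$ on $(-\infty,q]\cup[4q,1]\cup[3R,\infty)$;
\item $v$ is nondecreasing on $[q,3q]$ and on $[1,2R]$, and $v(t_k)=v(q^{-k})=k/N$ for $0\le k\le N$.
\end{itemize}
Note that $P_k\subset Q'$ and $Q''\subset V$, that $\Psi$ vanishes outside $V$, and that
\begin{equation}\label{e:psi}
\Delta\Psi(Q'')=-1,\qquad|\Delta\Psi(J)|\le1\quad\text{for every rectangle }J.
\end{equation}
\end{obs}

\begin{lemma}\label{l:block}
Let $J$ be a $1/N$-regular rectangle with $\diam J\le R$ that meets $P_1\cup\dots\cup P_N\cup(0,q)^2$. Suppose $\Delta\Psi(J)\ne0$. Then either $J\supset A$, or $J\supset B$ and
\[
|\Delta\Psi(J)|\le\frac{3+\#\{k:P_k\subset J\}}N.
\]
\end{lemma}

\begin{proof}
Write $J=[x_0,x_1]\times[y_0,y_1]$. We have $x_1>0$, $y_1>0$ and $y_0<3q$. So $u(x_1)=0$, whence $u(x_0)\ne0$ and $-2<x_0<-\frac12$. If $y_0\le-q$, then $J\supset A$.

Assume $y_0>-q$. By regularity,
\begin{equation}\label{e:reg}
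10q(x_1-x_0)\le y_1-y_0\le\frac{x_1-x_0}{10q}.
\end{equation}
In particular $y_1>4q$, so $J\supset B$. Also $y_1\le3q+R\le2R$. With $k$ ranging over $1,\dots,N$, put
\[
i=\#\{k:t_k<y_0\},\qquad j=\#\{k:q^{-k}+\tau\le x_1\}.
\]
Then $P_k\subset J$ for $i<k\le j$. If $J$ meets $P_k$, then $i\le k$ and $j\ge k-1$. If $J$ meets $(0,q)^2$, then $i=0$. In either case $j-i\ge-1$, and therefore
\begin{equation}\label{e:count}
|j-i|\le1+\#\{k:P_k\subset J\}.
\end{equation}

Since $v$ is nondecreasing on $(-\infty,3q]$, we have $i\le Nv(y_0)\le i+1$. If $j\ge1$, then \eqref{e:reg} gives $y_1\ge10q^{1-j}-q\ge q^{1-j}$. If $j\le N-2$, then $x_1-x_0\le q^{-j-1}+3\le2q^{-j-1}$, and \eqref{e:reg} gives $y_1\le3q+\frac15q^{-j-2}\le q^{-j-2}$. As $v$ is nondecreasing on $[4q,2R]$ and has values in $[0,1]$, for every $j$ we obtain $j-1\le Nv(y_1)\le j+2$. Hence
\[
N|\Delta\Psi(J)|\le N|v(y_1)-v(y_0)|\le|j-i|+2,
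\]
and \eqref{e:count} completes the proof.
\end{proof}

\begin{obs}\label{o:nest}\textbf{(Nesting the blocks)}
We define finite families $\cS_n$ of disjoint squares $P$ with weights $w(P)$. The family $\cS_0$ consists of $[0,1]^2$, with weight $1$.

At stage $n\ge1$ let $N=2^n$ and $q=1/(10N)$. Take $P\in\cS_{n-1}$ and move the origin to its centre. For $\ell=1,\dots,N$ define $R_\ell$ and $a_\ell$ by
\[
R_1=\tfrac1{10}\diam P,\qquad2q^{-N}a_\ell=(R_\ell/N)^3,\qquad R_{\ell+1}=\tfrac1{10}qa_\ell.
\]
Let $b_\ell$ be the block with parameters $N$ and $R_\ell/a_\ell$, dilated by the factor $a_\ell$. (The requirement $R\ge2s$ is met because $(R_\ell/N)^3\le R_\ell/2$.) For $b=b_\ell$ we denote its parts by $P_k(b)$, $V(b)$, $\Psi_b$ and so on, and we put
\[
N_b=N,\qquad R_b=R_\ell,\qquad s_b=(R_b/N_b)^3,\qquad w(b)=w(P)/N.
\]
Thus $s_b$ is the side length of $Q(b)$. The family $\cS_n$ consists of the squares $P_k(b)$ of all blocks $b$ of stage $n$, and $P_k(b)$ receives the weight $w(b)/N$.

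All rectangles of $b_\ell$ lie in $[-3R_\ell,3R_\ell]^2\subset P$. The sets $Q(b_\ell)$ and $V(b_\ell)$ lie in the strip $qa_\ell\le y\le3R_\ell$, and these $N$ strips are disjoint. The sets $V(b_\ell)$ lie in the half plane $x<0$. The $N^2$ squares $P_k(b_\ell)$ lie in the half plane $x>0$ and have pairwise disjoint projections on both axes.

Let $L=\bigcap_n\bigcup\cS_n$, and let $\kappa$ be the probability measure on $L$ with $\kappa(P)=w(P)$ for all the squares $P$. A horizontal or vertical line meets at most one member of $\cS_n$, so it is $\kappa$-null.

We define a second measure $\eta$ as a sum of uniform distributions. For each $P$ as above we spread the mass $w(P)/N$ over $A(b_N)$, and for each block $b$ we spread the mass $3w(b)/N_b$ over $B(b)$. Stage $n$ contributes $4\cdot2^{-n}$, so $\eta$ is finite. Because $A(b_N)\subset A(b_\ell)$ for all $\ell$, we have $\eta(A(b))\ge w(b)$ for \emph{every} block $b$.
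\end{obs}

\begin{lemma}\label{l:nest}\mbox{}
\begin{enumerate}
\item[(a)] The sets $V(b)$ are disjoint from each other and from $L$. A compact set disjoint from $L$ meets only finitely many of them.
\item[(b)] The squares $Q(b)$ of stage $n$ are disjoint and cover $L$, and $\kappa(Q(b))=w(b)$. Their total area tends to $0$ as $n\to\infty$.
\item[(c)] If a $1/N_b$-regular rectangle $J$ meets $L$ and $\diam J\le R_b$, then $w(b)|\Delta\Psi_b(J)|\le(\kappa+\eta)(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the positions listed in \ref{o:nest}, since all blocks of stages after $n$ lie in $\bigcup\cS_n$. The total area in (b) is at most $(0.36)^n$.

For (c) let $b=b_\ell$ as in \ref{o:nest}, and assume $\Delta\Psi_b(J)\ne0$. Then $J$ meets $V(b)$, so $J\subset[-4R_\ell,4R_\ell]^2\subset P$. Thus $J$ meets some $P_k(b_{\ell'})$. For $\ell'<\ell$ this is impossible, as those squares lie in $\{y\ge10R_\ell\}$. For $\ell'>\ell$ they lie in $(0,qa_\ell)^2$. So Lemma \ref{l:block} applies after dilation. In its first case use \eqref{e:psi} and $\eta(A(b))\ge w(b)$. In its second case use $\eta(B(b))\ge3w(b)/N_b$ and $\kappa(P_k(b))=w(b)/N_b$.
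\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Put $K=L\times[0,1]^{d-2}$ and $\theta_b(t)=(s_b/\pi)\cos(\pi t/s_b)$. Define
\begin{align*}
f(x,y,z)&=\sum_bw(b)\,\partial_x\partial_y\Psi_b(x,y)\,\theta_b'(z_1),\\
G(I)&=\sum_bw(b)\,\Delta\Psi_b(I_1\times I_2)\,\Delta\theta_b(I_3)\,|I_4|\cdots|I_d|.
\end{align*}
A term of $G(I)$ vanishes unless a vertex of $I_1\times I_2$ lies in $V(b)$. So at most four terms are nonzero. Moreover,
\begin{equation}\label{e:theta}
|\Delta\theta_b(I_3)|\le\min\{|I_3|,s_b\}.
\end{equation}
As $s_b\to0$, the series converges uniformly in $I$, and $G$ is additive and continuous. By Lemma \ref{l:nest}(a), $f$ vanishes on $K$ and is continuous on $X\setminus K$, and $G(I)=\int_If$ for all $I$ disjoint from $K$.

(a) Let $\lambda'$ be Lebesgue measure on $[0,1]^{d-2}$ and $\mu=(\kappa+\eta)\otimes\lambda'+\lambda$. This finite measure vanishes on hyperplanes. We claim that $G+4\mu$ and $G-4\mu$ are an ordinary major and an ordinary minor function. At points outside $K$ the required inequalities follow from the continuity of $f$.

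Fix $p\in K$ and $\rho$. Let $I\ni p$ be $\rho$-regular, and so small that $J=I_1\times I_2$ misses the finitely many sets $V(b)$ with $1/N_b>\rho$. Consider a nonzero term of $G(I)$, belonging to a block $b$. Both $I$ and $J$ are $1/N_b$-regular. If $\diam J\le R_b$, the term is at most $\mu(I)$ in absolute value by Lemma \ref{l:nest}(c) and \eqref{e:theta}. If $\diam J>R_b$, all sides of $I$ exceed $R_b/N_b$, so $|I_1||I_2||I_3|\ge s_b$. Then the term is at most $|I|$ in absolute value by \eqref{e:psi} and \eqref{e:theta}. Hence $|G(I)|\le4\mu(I)$. Since $f(p)=0$, the claim follows.

(b) Every interval can be cut into $\rho$-regular ones, and bisection of all sides preserves regularity. So Cousin's lemma holds for $\rho$-regular partitions. As in \ref{o:between} it follows that $\omega=M-m$ is nonnegative and superadditive, and that $m\le G\le M$ on intervals disjoint from $K$.

Let $K_k$ be the set of $p\in K$ such that $M(I)\ge-|I|$ and $m(I)\le|I|$ for all $\rho$-regular $I\ni p$ with $\diam I\le1/k$. These sets increase to $K$. Put $\nu=\kappa\otimes\lambda'$ and fix $k$ such that the outer $\nu$-measure of $K_k$ exceeds $\frac12$.

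Consider the cubes $I=Q(b)\times C$, where $b$ is a block of stage $n$ and $C\subset[0,1]^{d-2}$ is a cube of side $s_b$ with vertices in $s_b\mathbb Z^{d-2}$. They form a packing. By Lemma \ref{l:nest}(b), their total volume and their diameters tend to $0$ as $n\to\infty$, and the $\nu$-measure of their union tends to $1$. Let $\cA_n$ consist of those that meet $K_k$. For large $n$,
\begin{equation}\label{e:half}
\sum_{I\in\cA_n}\nu(I)\ge\tfrac12.
\end{equation}

Split $I\in\cA_n$ into $I'=Q'(b)\times C$ and $I''=Q''(b)\times C$. Since $Q''(b)\subset V(b)$, the interval $I''$ misses $K$, and only the block $b$ contributes to $G(I'')$. By \eqref{e:psi},
\[
|G(I'')|=\frac2\pi\,w(b)\,s_b^{\,d-2}=\frac2\pi\,\nu(I).
\]
Both $I$ and $I'$ meet $K_k$. The ratio of the shortest to the longest side of $I'$ is $1-q^N/4$, which tends to $1$. So for large $n$ both intervals are $\rho$-regular and have diameter at most $1/k$. Consequently
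\[
G(I'')\le M(I'')\le M(I)-M(I')=\omega(I)+m(I)-M(I')\le\omega(I)+2|I|.
\]
Interchanging the roles of $M$ and $-m$ gives the same bound for $-G(I'')$. Summing over $\cA_n$ and using \eqref{e:half}, we get
\[
\frac1\pi\le\omega(X)+2\sum_{I\in\cA_n}|I|.
\]
Let $n\to\infty$.
\end{proof}

\section{Discussion}

We close with two remarks on the role of the derivation basis.

\begin{obs}
Lemma \ref{l:grid} cuts an interval exactly at an extreme coordinate of $K$, and it allows the pieces to be arbitrarily thin. The first freedom is missing for dyadic intervals and the second for regular ones. Skvortsov's example \cite{Sk} and Theorem \ref{t:counter} show that the loss of either can destroy Marcinkiewicz's theorem.
\end{obs}

\begin{obs}
For strong derivates our results cover all dimensions. For ordinary derivates the theorem is true if $d=1$, where the two notions agree, and false if $d\ge3$. We do not know whether it holds for ordinary derivates in the plane. The proof of Theorem \ref{t:counter}(a) uses the third variable to handle rectangles of diameter greater than $R_b$, and we have found no planar substitute for this step.
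\end{obs}

\end{document}
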